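# Complete integration of the stationary Lie reductions of the dispersionless Nizhnik equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vinnichenko, Boyko and Popovych classified the Lie reductions of the dispersionless Nizhnik equation, but integrated the stationary reduced ordinary differential equations only in special cases. We integrate all of them, for all parameter values and including their singular solutions. The answer is given by Appell and Gauss hypergeometric functions, which become elementary or elliptic in several cases. We also give the general analytic solution of the stationary reduced partial differential equation, with three arbitrary functions.

## 1. Known results and what is new

The dispersionless Nizhnik equation is
$$u_{txy}=(u_{xx}u_{xy})_x+(u_{xy}u_{yy})_y. \tag{1}$$
Correcting and extending Morozov and Chang [2], Vinnichenko, Boyko and Popovych [1] classified its Lie reductions. Up to point symmetries, every Lie reduction of (1) to an ODE is either integrated in [1] or appears in the following table. We keep the numbering of [1].

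| Reduction | Ansatz | Obtained in [1] |
|---|---|---|
| $2.1^\kappa$ (for $\kappa=3$: 2.13) | $u=\lvert x\rvert^\kappa\varphi(y/x)$ | general solution for $\kappa=1,2$; one first integral for $\kappa=0$; particular solutions |
| $2.2^\nu$ | $u=e^{-x}\varphi(y-\nu x)$ | general solution for $\nu=0$; one first integral for $\nu=1$; particular solutions |
| $2.3^\nu$ | $u=x\varphi(y/x)+(y+\nu x)\ln\lvert x\rvert$ | only solutions with $u_{xy}=0$ |
| $2.4$ | $u=\varphi(y/x)+\ln\lvert x\rvert$ | particular families |

Each ansatz gives a third-order ODE for $\varphi$. All are reductions of the stationary equation (reduced equation $1.1^0$ of [1])
$$(ab)_x+(bc)_y=0,\qquad H=(a,b,c):=(u_{xx},u_{xy},u_{yy}). \tag{2}$$
The sequels to [1] treat a different submodel, related to the inviscid Burgers equation [3], and symmetries of other Nizhnik models [4].

Equation (2) is also the condition for a cubic integral, in normal form, of the geodesic flow of $b\,dx\,dy$. Bialy and Mironov [5] showed that such conditions are semi-Hamiltonian systems. Tsarev's generalized hodograph method [6] therefore reduces them to linear systems with variable coefficients. Pavlov and Tsarev [7] obtained infinite series of particular solutions in this way, and Agafonov [8] studied some invariant solutions in web coordinates.

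The new results are the following.

* **Theorem 1** gives explicit integral formulas for solutions of (2), and proves that they yield every analytic solution near a regular point.
* **Theorem 2** integrates every equation in the table that was left unsolved. Together with [1], it shows that *every Lie reduction of (1) to an ODE is completely integrated*.
* **Theorem 3** gives closed forms, and determines exactly when the first-order equation attached to $2.2^\nu$ has a rational first integral.

Hodograph linearization is Tsarev's idea [6]. Contour integrals on the spectral curve, and the function $M$ in Section 4, follow ideas of Krichever [9] and Takasaki–Takebe [10]. The proofs use no results from these papers. All statements are local. The nonstationary reduced PDEs $1.1^1$ and $1.2$ of [1] are not solved here.

## 2. Statements

For $b\ne0$ put $q=-b/p$. The Lax representation of (1), see [1], involves the function
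$$\lambda(p;H)=\tfrac13(p^3+q^3)+ap+cq=\frac{C(p^2)}{3p^3},\qquad C(P)=P^3+3aP^2-3bcP-b^3 .$$
The discriminant of $C$ is $27b^2R$, where
$$R=3a^2c^2+4b(a^3+c^3)+6ab^2c-b^4 .$$
Let $P_j=p_j^2$ be the roots of $C$, and put $q_j=-b/p_j$ and $Q_j=q_j^2$. Then
$$a=-\tfrac13\sum P_j,\qquad b^3=P_1P_2P_3,\qquad c=-\tfrac13\sum Q_j. \tag{3}$$

### The stationary equation

Call $(x_0,y_0)$ a *regular point* of an analytic solution of (2) if $b\neq0$ there and the function $\lambda(p;H(x,y))$ of $(x,y,p)$ has no critical point on $\{(x_0,y_0)\}\times\mathbb C^*$. This is a generic condition on the 3-jet of the solution (see the end of Section 5).

Fix $H_0$ with $b_0\ne0$. The odd function $\lambda(\cdot\,;H_0)$ has at most three pairs of critical points. Let $\Phi$ be an even function holomorphic near these points, so that $\Phi$ consists of at most three arbitrary germs. Let $\Gamma$ be the union of small positively oriented circles around them. For $p$ near $\Gamma$ and $H$ near $H_0$, define $s(p,H)$ by $\lambda(s;H_0)=\lambda(p;H)$ and $s(p,H_0)=p$.

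**Theorem 1.** *Wherever their Jacobian with respect to $H$ is nonzero, the equations*
$$x-x_0=\frac1{2\pi i}\oint_\Gamma\Phi(s)\,p\,dp,\qquad y-y_0=\frac1{2\pi i}\oint_\Gamma\Phi(s)\,q\,dq,\qquad 0=\frac1{2\pi i}\oint_\Gamma\Phi(s)\,\frac{dp}p \tag{4}$$
*define the Hessian $H(x,y)$ of a solution of (2). Every analytic solution is obtained in this way near any regular point $(x_0,y_0)$, with $H_0=H(x_0,y_0)$.*

### The reduced ODEs

For real $n$ let $X=f\partial_x+g\partial_y$, where
$$(f,g)=(nx,ny)\quad\text{if } n\ne0,\qquad (f,g)=(-1,-\nu)\quad\text{if } n=0 .$$
We work where $X\ne0$. A solution of (2) is *$n$-homogeneous* if $XH=H$.

Apart from $2.1^2$, which is solved in [1], every ansatz in the table is $n$-homogeneous. Conversely, direct differentiation shows that the invariant solution is recovered from an $n$-homogeneous Hessian as follows.

* For $2.1^\kappa$ with $\kappa\ne0,1,2$: $n=1/(\kappa-2)$ and $u=(ax^2+2bxy+cy^2)/(\kappa^2-\kappa)$.
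* For $2.2^\nu$: $n=0$ and $u=a+2\nu b+\nu^2c$.
* For $n=-1$, the pair $(ax+by,\,bx+cy)$ is constant. Its value $(\nu,1)$ gives $2.3^\nu$, and $(0,0)$ gives $2.1^1$. Any potential of $H$ has the required form up to an additive constant.
* For $n=-\frac12$, take $du=-(ax+by)dx-(bx+cy)dy$. Then $xu_x+yu_y$ is constant. Its value $1$ gives $2.4$, and $0$ gives $2.1^0$.

So it suffices to find all $n$-homogeneous Hessians.

Let $E=a\partial_a+b\partial_b+c\partial_c$. To a function $T(a,b,c)$ attach the forms
$$\begin{aligned}
\alpha_T&=(bT_b-aT_a)\,da+(bT_c-cT_a)\,db-bT_a\,dc,\\
\beta_T&=bT_c\,da+(aT_c-bT_a)\,db+(cT_c-bT_b)\,dc .
\end{aligned}$$
Consider the linear system
$$b(T_{aa}+T_{bc})=aT_{ac},\qquad b(T_{cc}+T_{ab})=cT_{ac},\qquad (bT_b)_b=aT_{ab}-cT_{aa}+bT_{ac}. \tag{5}$$
Let $\mathcal T_n$ be the space of its local solutions with $ET=(n-1)T$. Lemma 6 shows that $\dim\mathcal T_n=3$ wherever $bR\ne0$. A basis is given by the analytic continuations of the hypergeometric series
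$$T^{(r)}=\sum_{\substack{i,j\ge0\\ i-j\equiv r\ (\mathrm{mod}\ 3)}}\gamma_{2i+j}\,\gamma_{i+2j}\,\frac{a^ic^jb^{\,n-1-i-j}}{i!\,j!},\qquad r=0,1,2, \tag{6}$$
where $\gamma_0=\gamma_1=\gamma_2=1$ and $\gamma_{k+3}=(k+1-n)\gamma_k$.

**Theorem 2.** *Near each point of an open dense subset of its domain, a smooth real $n$-homogeneous solution has one of the following types.*

**(0)** *$b=0$ and $u=w_1(x)+w_2(y)$.*

**(I)** *$a=c=-b\neq0$, and $u=w(y-x)$ up to an affine function.*

*In these two cases $XH=H$ makes $w_1'',w_2'',w''$ constant multiples of powers (if $n\neq 0$) or of exponentials (if $n=0$).*

**(II)** *In terms of parameters $b\ne0$ and $z\neq0,1$,*
$$a=bA(z),\quad c=bB(z),\qquad A=-\tfrac13(z^2+2z^{-1}),\quad B=-\tfrac13(2z+z^{-2}). \tag{7}$$
*If $n\ne0$, then, with $Z=z^3$,*
$$x=|b/z|^nh(Z),\qquad y=|b/z|^nz^2\Big(\frac{Z-1}{n}h'(Z)-h(Z)\Big),$$
*where $h$ solves the Gauss equation*
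$$3Z(1-Z)h''+\big(n+2-5(1-n)Z\big)h'+2n(1-n)h=0. \tag{8}$$
*If $n=0$, then*
$$x=-\ln|b|+\int\frac{2z^3+3\nu z+1}{z(1-z^3)}dz,\qquad y=-\nu\ln|b|+\int\frac{\nu z^3+3z^2+2\nu}{z(1-z^3)}dz .$$

**(III)** *(The general solution.) Here $bR\ne0$, and $H$ runs over a regular part of the surface $T=0$ for some $T\in\mathcal T_n$. If $n\ne0$, then*
$$\begin{aligned}
nx&=\alpha_T(E)=-(a^2+2bc)T_a+abT_b+b^2T_c,\\
ny&=\beta_T(E)=-b^2T_a-bcT_b+(c^2+2ab)T_c .
\end{aligned} \tag{9}$$
*If $n=0$, then $x=\int\alpha_T$ and $y=\int\beta_T$, and the constants $\alpha_T(E)$ and $\beta_T(E)$ equal $-1$ and $-\nu$.*

*Conversely, (II) and (III) define $n$-homogeneous solutions wherever $x,y$ are local coordinates on the parameter surface.*

The next theorem is stated over $\mathbb C$. Real solutions of type III are analytic, so it covers them.

**Theorem 3.** *The solutions of type III have the following closed forms near generic points. Put $\sigma=\frac23(n-1)$.*

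**(a)** *For $n<1$, the space $\mathcal T_n$ is spanned by three integrals $\int_0^\infty C(P)^\sigma P^{-n}dP$, which are Euler integrals of Appell's type $F_1$. For $2.3^\nu$ they are elliptic integrals on the curve $w^3=C(P)$.*

**(b)** *For $2.13$, with constants $k_0,\dots,k_3$ satisfying $k_1+k_2+k_3=0$,*
$$\sum_{j=1}^3k_j\ln P_j=k_0,\qquad x=\sum_{j=1}^3 k_jP_j,\qquad y=\sum_{j=1}^3 k_jQ_j .$$

**(c)** *For $2.1^\kappa$ with $\kappa=12k/(6k-1)$ and $k\in\mathbb Z\setminus\{0\}$, the function $u$ is algebraic.*

**(d)** *For $2.4$ and $2.1^0$, with constants $k_1,k_2,k_3$, a parameter $\zeta$, and $r_j^2=k_j^2+4\zeta$,*
$$\frac{y^3}{x^3}=\prod_{j=1}^3\frac{r_j-k_j}{r_j+k_j},\qquad u=\frac{\sum k_j^2}6\ln(xy)-\frac1{18}\int\Big(\sum k_jr_j\Big)\Big(\sum\frac{k_j}{r_j}\Big)\frac{d\zeta}\zeta .$$
*Here $\sum k_j^2=3$ for $2.4$, and $\sum k_j^2=0$ for $2.1^0$. The integral is elementary.*

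**(e)** *For $2.2^\nu$, let $\wp$ be the Weierstrass function with $\wp'^2=4\wp^3+1$. Put $\wp_1=\wp(U)$, $\wp_2=\wp(V)$, $Y_1=\wp'(U)$, $Y_2=\wp'(V)$ and $D=Y_1-Y_2$. With parameters $\rho,V$, a constant $k$, and $U=k-\nu V$,*
$$a=\rho\Big(\frac{DY_1}{6\wp_1}-\wp_1^2\Big),\qquad b=\rho\wp_1\wp_2,\qquad c=-\rho\Big(\frac{DY_2}{6\wp_2}+\wp_2^2\Big), \tag{10}$$
$$x=-\ln\frac{\rho D}{\wp_1}+6\nu\int\frac{\wp_1(\wp_1+\nu\wp_2)}{D}dV,\qquad y=-\nu\ln\frac{\rho D}{\wp_2}+6\int\frac{\wp_2(\wp_1+\nu\wp_2)}{D}dV .$$

**(f)** *For real $\nu$, equation $2.2^\nu$ has a nonconstant first integral that is a rational function of $\varphi'/\varphi$ and $\varphi''/\varphi$ if and only if $\nu\in\mathbb Q$.*

## 3. Linearization

Throughout this section $b\neq0$. "By symmetry" refers to the exchange $(x,a,p)\leftrightarrow(y,c,q)$, which preserves (2) and turns $\alpha_T$ into $-\beta_T$.

A map $H(x,y)$ is locally the Hessian of a solution of (2) exactly when its graph annihilates the forms
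$$\Omega_1=da\wedge dx+db\wedge dy,\qquad \Omega_2=db\wedge dx+dc\wedge dy,\qquad \Omega_3=d(ab)\wedge dy-d(bc)\wedge dx .$$

**Lemma 4.** *System (5) is equivalent to $d\alpha_T=0$, and it implies $d\beta_T=0$. If $dx=\alpha_T$ and $dy=\beta_T$, then all $\Omega_i$ vanish on each regular level surface of $T$.*

*Proof.* The three components of $d\alpha_T=0$ are the equations (5). By symmetry, $d\beta_T=0$ consists of the first two of them and $(bT_b)_b=cT_{bc}-aT_{cc}+bT_{ac}$. This differs from the third equation in (5) by $a(T_{ab}+T_{cc})-c(T_{aa}+T_{bc})$, which vanishes by the first two.

Define $[\xi,\eta]$ by $d\xi\wedge d\eta\wedge dT=[\xi,\eta]\,da\wedge db\wedge dc$. Then
$$\begin{aligned}
[a,x]=-[b,y]&=b(T_c^2+T_aT_b)-cT_aT_c,\\
[c,y]=-[b,x]&=b(T_a^2+T_bT_c)-aT_aT_c,\\
[a,y]-[c,x]&=a(T_c^2+T_aT_b)-c(T_a^2+T_bT_c).
\end{aligned}$$
The first two lines give $\Omega_1\wedge dT=\Omega_2\wedge dT=0$. The three lines together give $b([a,y]-[c,x])+a[b,y]-c[b,x]=0$, which is $\Omega_3\wedge dT=0$. ∎

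**Lemma 5.** *Let $F(p,H)$ be holomorphic along a contour in $\mathbb C^*$, and locally a function of $\lambda$ alone. Suppose that the contour is closed, with $F$ single-valued on it, or that $F$ vanishes at its endpoints. Then*
$$T=\int F\,\frac{dp}p,\qquad x=\int F\,p\,dp,\qquad y=\int F\,q\,dq$$
*satisfy $dx=\alpha_T$ and $dy=\beta_T$. In particular, $T$ solves (5).*

*Proof.* At fixed $p$ we have $\lambda_a=p$, $\lambda_c=q$ and $b\lambda_b=q^3+cq$. Hence
$$b\lambda_b-a\lambda_a=p^2\lambda_a-p\lambda_p,\qquad b\lambda_c-c\lambda_a=p^2\lambda_b,\qquad -b\lambda_a=p^2\lambda_c .$$
Multiply by $F'(\lambda)\,dp/p$ and integrate. Since $\int dF=0$ and the endpoints contribute nothing, we get $\alpha_T=dx$. The claim for $y$ follows by symmetry, because $dq/q=-dp/p$. ∎

**Lemma 6.** *For every $n$ and every point with $bR\ne0$, the map $T\mapsto(T,T_a,T_c)$ at that point is an isomorphism from the germs in $\mathcal T_n$ onto $\mathbb C^3$. Real data give real solutions. The series (6) continue to a basis.*

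*Proof.* The Euler relation determines $T_b$. Its derivatives express $T_{ab},T_{bc},T_{bb}$ through $T_{aa},T_{ac},T_{cc}$ and lower-order terms. Substitute these into (5) and multiply the third equation by $b$. The result is a linear system for $(T_{aa},T_{ac},T_{cc})$ with determinant
$$\det\begin{pmatrix}b&-2a&-c\\-a&-2c&b\\2a^2+bc&3ac-b^2&c^2\end{pmatrix}=-R .$$
So $(T,T_a,T_c)$ is a horizontal section of a rank-three connection with real rational coefficients, regular where $bR\neq0$. This proves injectivity and the reality claim.

Put $t_{ij}=\gamma_{2i+j}\gamma_{i+2j}$. We have $|t_{ij}|\le K^{i+j}(i+j)!$ for some $K$, so the series (6) converge near $H=(0,1,0)$. With $N=i+j+1-n$, the definition of $\gamma_k$ gives
$$t_{i+2,j}=(N+i+1)t_{i,j+1},\qquad t_{i,j+2}=(N+j+1)t_{i+1,j},\qquad t_{i+1,j+1}=(N+i)(N+j)t_{ij}.$$
The first two relations are the first two equations of (5), coefficient by coefficient. The third equation of (5) becomes the identity
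$$N^2=-iN-j(N+i)+(N+i)(N+j).$$
Thus $T^{(r)}\in\mathcal T_n$. At $(0,1,0)$, the data $(T,T_a,T_c)$ of these three series are the standard basis vectors.

The curvature of the connection therefore vanishes on an open set, and hence identically. The three solutions continue along all paths in the connected set $\{bR\ne0\}\subset\mathbb C^3$. They remain in $\mathcal T_n$, and their data remain independent. ∎

## 4. Proof of Theorem 1

The first assertion follows from Lemmas 4 and 5.

For the second, we start with the Lax identity. Let $H$ be any Hessian, and let $p(x,y)$ keep $\lambda$ constant. Differentiating $pq=-b$ gives
$$qp_x+pp_y=p(p_y-q_x)-b_x,\qquad qq_x+pq_y=-q(p_y-q_x)-b_y .$$
Applying $q\partial_x+p\partial_y$ to $\lambda=\mathrm{const}$ then gives
$$(p^3+ap-q^3-cq)(p_y-q_x)=(ab)_x+(bc)_y. \tag{11}$$
The first factor is $p\lambda_p$. So, for a solution of (2), the form $\vartheta=p\,dx+q\,dy$ on $(x,y,p)$-space satisfies $d\lambda\wedge d\vartheta=0$.

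Now take an analytic solution with regular point $(x_0,y_0)$, and complexify it.

*Inside the circles.* Let $p_*$ be a critical point of $\lambda(\cdot\,;H_0)$. By regularity, $\lambda$ is one of a system of local coordinates at $(x_0,y_0,p_*)$. The form $\vartheta$ is closed on the level sets of $\lambda$. The Poincaré lemma with a parameter gives holomorphic functions $v_*,M_*$ with
$$\vartheta=dv_*-M_*\,d\lambda .$$
Since $\vartheta$ and $\lambda$ are odd in $p$, we may choose these germs so that $M_*$ is even. Put $\Phi(p)=-M_*(x_0,y_0,p)$. Choose the circles so that the closed discs they bound lie in the domains of the germs.

*Outside the circles.* Remove slightly smaller open discs from the Riemann sphere. For $(x,y)$ in a small ball around $(x_0,y_0)$, the function $s$ is defined on the remaining compact set. This follows from the implicit function theorem, applied to $\lambda^{-1/3}$ at $p=0,\infty$. Use $(x,y,s)$ as coordinates there, and put
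$$v=\int_{(x_0,y_0)}^{(x,y)}\vartheta\ \ \text{at fixed }s,\qquad M=\frac{v_s}{\lambda_p(s;H_0)} .$$
Then $\vartheta=dv-M\,d\lambda$, and $M=0$ at $(x,y)=(x_0,y_0)$.

As $s\to\infty$ we have $p=s+O(1/s)$ and $q=O(1/s)$, so $v=(x-x_0)s+O(1/s)$. Using symmetry as well, we obtain
$$M=(x-x_0)p^{-2}+O(p^{-3})\quad(p\to\infty),\qquad M=(y-y_0)q^{-2}+O(q^{-3})\quad(q\to\infty). \tag{12}$$

*Matching.* Near $\Gamma$ we have $d(v-v_*)=(M-M_*)d\lambda$. Hence $v-v_*$ and $M-M_*$ depend only on $s$. Setting $(x,y)=(x_0,y_0)$ shows that $M-M_*=\Phi(s)$.

Since $M_*$ is holomorphic inside $\Gamma$, we may replace $\Phi(s)$ by $M$ in the integrals in (4). Outside $\Gamma$, the integrands then have poles only at $p=0,\infty$. By (12), the three right-hand sides of (4) equal $x-x_0$, $y-y_0$ and $0$. So the solution satisfies (4).

*The Jacobian.* Let $x(H),y(H),T(H)$ be the functions defined by the integrals in (4). We have shown that $(x(H),y(H))$ is a left inverse of the Hessian map. So the image of that map is a surface with coordinates $x,y$, and $T$ vanishes on it. Moreover $dT\ne0$ there, since otherwise $dx=\alpha_T=0$. Hence $dx\wedge dy\wedge dT\ne0$, and (4) determines the solution. ∎

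## 5. Proof of Theorem 2

Partition the domain into the set $b=0$ and the three sets where $b\ne0$ and $C$ has one, two or three distinct roots. These four sets are locally closed, so the union of their interiors is dense. We work in one of the interiors.

If $b=0$, we have type (0). If $C$ has a triple root, then $C=(P+a)^3$, so $a=c=-b$. This is type (I).

### Two distinct roots

Write the double root as $b/z$. The other root is then $bz^2$, and (3) gives (7). The function $z$ is real and smooth, $z\ne0,1$, and $Xz=0$. We have
$$AB-1=\frac{2(z^3-1)^2}{9z^3}\neq0,\qquad A'=zB'=-\frac{2(z^3-1)}{3z^2}.$$

Since $Xb=b$, we have $db\ne0$. If $dz=0$ at some point, then $a_y=b_x$ and $c_x=b_y$ would force $AB=1$ there. So $dz\neq0$, the pair $(b,z)$ is a coordinate system, and $X=b\partial_b$. That is, $bx_b=f$ and $by_b=g$.

In these coordinates,
$$\Omega_1=(Ax_z+y_z-A'f)\,db\wedge dz,\qquad \Omega_2=(x_z+By_z-B'g)\,db\wedge dz,\qquad \Omega_3=b(z\Omega_2-z^{-1}\Omega_1).$$
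The vanishing of all three forms is therefore equivalent to
$$z(z^3-1)x_z=(2z^3+1)f+3zg,\qquad z(z^3-1)y_z=3z^2f+(z^3+2)g. \tag{13}$$

For $n=0$ this gives the stated quadratures. For $n\ne0$, write $x=|b/z|^nh(Z)$ and $y=|b/z|^nz^2\ell(Z)$. Then (13) is equivalent to
$$n\ell=(Z-1)h'-nh,\qquad 3Z\ell'=3h'+2(n-1)\ell .$$
Eliminating $\ell$ gives (8). Every step is reversible, which proves the converse for type (II).

### Three distinct roots

The graph of an $n$-homogeneous Hessian is tangent to $X+E$. Contracting the $\Omega_i$ with this vector field shows that the graph satisfies
$$\begin{pmatrix}f&g&0\\0&f&g\\gb&ga-fc&-fb\end{pmatrix}\begin{pmatrix}da\\db\\dc\end{pmatrix}=\begin{pmatrix}a\,dx+b\,dy\\b\,dx+c\,dy\\2ab\,dy-2bc\,dx\end{pmatrix}. \tag{14}$$
The determinant of this matrix is $\Delta=b(g^3-f^3)+fg(cf-ag)$.

We claim that $\Delta\ne0$ on the graph. Suppose that $\Delta=0$ at a point. Since $b\ne0$ and $X\ne0$, we have $fg\ne0$. Put $z=-f/g$. The third row of the matrix is then $-b/z$ times the first row plus $bz$ times the second. The right-hand sides must satisfy the same relation, so
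$$-2c=bz-a/z,\qquad 2a=cz-b/z .$$
These equations give (7). Then $C$ has a multiple root, a contradiction.

Thus (14) can be solved for $dH$. It has at most one germ of integral surface through a given point $(x_0,y_0,H_0)$ of the graph. We now construct such a surface.

The linear map $(T_a,T_b,T_c)\mapsto(\alpha_T(E),\beta_T(E),ET)$ has determinant
$$\det\begin{pmatrix}-(a^2+2bc)&ab&b^2\\-b^2&-bc&c^2+2ab\\a&b&c\end{pmatrix}=bR\ne0 .$$
By Lemma 6 there is therefore a unique $T\in\mathcal T_n$ such that, at $H_0$,
$$T=0,\qquad \alpha_T(E)=f(x_0,y_0),\qquad \beta_T(E)=g(x_0,y_0).$$
Since $X\ne0$, we have $dT\neq0$ at $H_0$.

Put $x=x_0+\int_{H_0}^H\alpha_T$ and $y=y_0+\int_{H_0}^H\beta_T$. The closed forms $\alpha_T,\beta_T$ have coefficients homogeneous of degree $n-1$. Cartan's formula gives
$$d(\alpha_T(E))=n\alpha_T,\qquad d(\beta_T(E))=n\beta_T. \tag{15}$$
Hence $Ex=f$ and $Ey=g$ identically.

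The field $E$ is tangent to $T=0$. So the lift of this surface to $(x,y,H)$-space is tangent to $X+E$. By Lemma 4 it annihilates the $\Omega_i$. It is therefore an integral surface of (14), and it coincides with the graph. This is type (III).

Conversely, for any data as in (III), equation (15) gives $dx=\alpha_T$, $dy=\beta_T$, $Ex=f$ and $Ey=g$. Lemma 4 then gives a solution of (2) with $XH=H$. ∎

This construction also works over $\mathbb C$, and it gives a solution through every point with $bR\Delta\ne0$.

Solutions of type III are regular. Indeed, where $\lambda_p=0$ we have $X\lambda=\frac32\lambda$, and $\lambda\neq0$ there because $R\ne0$. Regularity is thus a nonempty Zariski-open condition on the 3-jets that satisfy (2) and $b\neq0$.

## 6. Proof of Theorem 3

Use the roots $P_j$ as coordinates, and put $\tau_j=P_j\,\partial T/\partial P_j$. From (3),
$$3P_j\frac{\partial}{\partial P_j}=-P_j\partial_a+b\partial_b+\Big(2c+\frac{b^2}{P_j}\Big)\partial_c .$$
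Evaluating $\alpha_T$ on this field and using $C(P_j)=0$ gives the first of the formulas
$$\alpha_T=\sum\big(\tau_j-\tfrac23ET\big)dP_j,\qquad \beta_T=\sum\tau_j\,dQ_j. \tag{16}$$
The second follows by symmetry, since $Q_j\,\partial/\partial Q_j=\frac23E-P_j\,\partial/\partial P_j$.

**(a)** Take $F=\lambda^\sigma$ and a ray from $0$ to $\infty$ avoiding the zeros of $\lambda$. For $n<0$ the integrals of Lemma 5 converge, and its proof applies. So $\int C^\sigma P^{-n}dP$ solves (5). It is homogeneous of degree $n-1$. Both facts extend to $n<1$ by analyticity in $n$.

Near $H=(0,1,0)$, choose the rays $P=-\varepsilon t$, $t>0$, where $\varepsilon^3=1$. Up to constant factors, the integrals are
$$\int_0^\infty(t^3-3a\varepsilon^2t^2-3bc\varepsilon t+b^3)^\sigma t^{-n}dt .$$
Their data $(T,T_a,T_c)$ at $(0,1,0)$ are $(I_0,\varepsilon^2I_1,\varepsilon I_2)$ with all $I_k>0$. These three vectors are independent, so the integrals continue to a basis.

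**(b)** Here $n=1$. Apply Lemma 5 to $F=\ln\lambda$ on a figure-eight contour around $p_i$ and $p_j$. Integration by parts gives $T=\pm\pi i\ln(P_i/P_j)$. By Lemma 6, these functions and the constants span $\mathcal T_1$. Now use (9) and (16).

**(c)** Here $\sigma=2k-1$ is odd. By Lemma 5, $\mathcal T_n$ contains the functions
$$T_j=\operatorname{res}_{p=p_j}\lambda^\sigma\frac{dp}p\quad(\sigma<0),\qquad T_j=\int_{-p_j}^{p_j}\lambda^\sigma\frac{dp}p\quad(\sigma>0).$$
Each $T_j$ is $p_j$ times a rational function of $P_1,P_2,P_3$.

These functions are nonzero. For $\sigma<0$, $T_1$ has a pole of order $2|\sigma|-1$ along $P_1=P_2$. For $\sigma>0$, we have $T_1-T_2=2\int_{p_2}^{p_1}\lambda^\sigma dp/p\ne0$ when $p_1,p_2$ are adjacent positive zeros of a real $\lambda$. Permuting the roots covers every $j$.

The $p_j$ are linearly independent over $\mathbb C(P_1,P_2,P_3)$, so the $T_j$ form a basis of $\mathcal T_n$. All equations in (III) are therefore algebraic, and so is $u$.

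**(d)** Here $n=-\frac12$, so the forms $\vartheta_j=p_jdx+q_jdy$ are invariant under dilations. They are closed by (11). By Cartan's formula, $k_j:=xp_j+yq_j$ is constant.

Put $\zeta=bxy$ and $r_j=xp_j-yq_j$. Then $r_j^2=k_j^2+4\zeta$. The relation $b^3=P_1P_2P_3$ reads $\prod(-q_j/p_j)=1$, which is the stated formula for $y^3/x^3$. In particular, $\zeta$ is not constant. Using (3), we find
$$du=\tfrac13\sum k_j\vartheta_j,\qquad \vartheta_j=\frac{k_j}2\,d\ln(xy)-\frac{r_j}2\,d\ln\frac yx,\qquad d\ln\frac yx=\frac13\sum\frac{k_j}{r_j}\frac{d\zeta}\zeta .$$
This gives the formula for $u$, and $xu_x+yu_y=\frac13\sum k_j^2$. Each term of the integrand is rational in $\zeta$ and the square root of one quadratic polynomial. So the integral is elementary.

Conversely, the formulas define dilation-invariant forms $\vartheta_j$ with constant $xp_j+yq_j$. Such forms are closed. Define $H$ by (3), with $b=\zeta/(xy)$. Then $a_y=-\frac23\sum p_j(q_j)_x=b_x$, and similarly $c_x=b_y$. Identity (11) now gives (2).

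**(e)** On $T=0$, formula (16) gives $\sum\tau_j=0$, $\sum\tau_jP_j=f$ and $\sum\tau_jQ_j=g$. The solution of this linear system is
$$\tau_j=\frac{fP_j+gb}{C'(P_j)} .$$
Hence, where $bR\Delta\ne0$, the graphs of solutions are exactly the integral surfaces of
$$\sum\tau_j\,d\ln P_j=0,\qquad dx=\sum\tau_j\,dP_j,\qquad dy=\sum\tau_j\,dQ_j. \tag{17}$$

Label the roots $P_0,P_+,P_-$ and write
$$P_0=\rho\wp_1^2,\qquad P_\pm=P_0r_\pm,\qquad r_\pm=\frac{1\pm Y_2}{1\pm Y_1}.$$
Every triple of distinct nonzero roots has this form. Indeed, the linear equations $r_\pm(1\pm Y_1)=1\pm Y_2$ have a unique solution, and it satisfies $Y_1^2\ne1$, $Y_2^2\neq1$ and $D\ne0$.

The product of the roots is $(\rho\wp_1\wp_2)^3$. Multiplying $V$ by a cube root of unity multiplies $\wp_2$ by that root and fixes $Y_2$. So we can arrange $b=\rho\wp_1\wp_2$. The parametrization is then symmetric under $U\leftrightarrow V$, $P\leftrightarrow Q$. We have
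$$r_+-r_-=\frac D{2\wp_1^3},\qquad r_++r_-=2-\frac{DY_1}{2\wp_1^3},\qquad \tau_\pm=-\frac{2\big(f\wp_1(1\pm Y_2)+g\wp_2(1\pm Y_1)\big)}{\rho D^2}.$$
The second identity, (3) and symmetry give (10). Since $dY_1=6\wp_1^2dU$ and $dY_2=6\wp_2^2dV$, we also have
$$\sum_\pm(1\pm Y_2)\,d\ln r_\pm=\sum_\pm(1\pm Y_1)\,dr_\pm=-\frac{3D\,dU}{\wp_1},\qquad \sum_\pm(1\pm Y_1)\,d\ln r_\pm=-\frac{3D\,dV}{\wp_2},$$
$$\sum_\pm(1\pm Y_2)\,dr_\pm=\frac D{2\wp_1^3}\big(3D\,d\ln\wp_1-dD-dY_1\big).$$

The first two expressions in (17) therefore become
$$\sum\tau_j\,d\ln P_j=\sum_\pm\tau_\pm\,d\ln r_\pm=\frac6{\rho D}(f\,dU+g\,dV),$$
$$dx=f\,d\ln P_0+P_0\sum_\pm\tau_\pm\,dr_\pm=f\,d\ln\frac{\rho D}{\wp_1}+\frac{6\wp_1(f\wp_1+g\wp_2)}D\,dU .$$
By symmetry,
$$dy=g\,d\ln\frac{\rho D}{\wp_2}-\frac{6\wp_2(f\wp_1+g\wp_2)}D\,dV .$$
Setting $(f,g)=(-1,-\nu)$ proves (e).

**(f)** For the ansatz $2.2^\nu$,
$$(a:b:c)=(\varphi+2\nu\varphi'+\nu^2\varphi'':-\varphi'-\nu\varphi'':\varphi'').$$
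So $\varphi'/\varphi$ and $\varphi''/\varphi$ are affine coordinates on the projective plane of Hessians, and the ODE defines a rational vector field on that plane.

Let $L$ be the period lattice of $\wp$. Formula (10) defines a dominant, generically finite rational map from $(\mathbb C/L)^2$ to the plane. By (e), the vector field lifts to a nonzero rational multiple of $\partial_V-\nu\partial_U$.

If $\nu\notin\mathbb Q$, then $L+\nu L$ is dense in $\mathbb C$. Every line $U+\nu V=k$ is then dense in $(\mathbb C/L)^2$, so every rational first integral is constant.

If $\nu=l/m$ with $l,m$ integers, then $\wp(mU+lV)$ is a nonconstant first integral on $(\mathbb C/L)^2$. It is algebraic over the function field of the plane. Applying the vector field to its monic minimal polynomial shows that all coefficients of that polynomial are first integrals. They cannot all be constant. ∎
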